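\documentclass{epl}
\usepackage{amsmath,amssymb}
\def\bnabla{\mbox{\boldmath $\nabla$}}
\def\sM{{\sf M}}
\def\sC{{\sf C}}
\def\sA{{\sf A}}
\def\sJ{{\sf J}}
\def\sN{{\sf N}}
\def\sE{{\sf E}}

\shorttitle{Pseudo-Casimir force in tilted polymer nematics}
\title{Pseudo-Casimir force in nematic polymers of arbitrary
alignment and chain length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pacs{61.30.-v}{Liquid crystals}
\pacs{61.41.+e}{Polymers, elastomers and plastics}

\begin{document}

\maketitle

\begin{abstract}
We calculate the pseudo-Casimir free energy of a slab of nematic
polymers, in the harmonic theory, for any tilt of the director and any
strength of the coupling between density and splay. The force is
attractive at every separation $L$, and the free energy is bounded on
both sides in terms of the decay rates of the bulk modes. For infinitely
long chains every nonzero tilt replaces the $L^{-4}$ polymer
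contribution of the homeotropic slab by an $L^{-3/2}$ law, so that the
interaction has a longer range than in a short molecule nematic. We
obtain its amplitude and its $L^{-2}\ln L$ correction in closed form,
together with the scaling function for the return to $L^{-2}$ when the
chains are finite.
\end{abstract}

Two walls that restrict the fluctuations of a massless field feel a long
range force. The effect was found for the electromagnetic vacuum
\cite{Casimir}, and it has thermal counterparts in critical fluids
\cite{Dantchev} and in phases with a broken continuous symmetry
\cite{Li}. For nematic, smectic and columnar liquid crystals these
pseudo-Casimir forces were worked out by Ajdari {\sl et al.}
\cite{Ajdari}. In a nematic slab of thickness $L$ the interaction free
energy falls off as $L^{-2}$, and in a smectic it can be of longer
range.

Main chain polymers differ from other nematogens because they cannot be
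splayed without a change of density or a supply of chain ends
\cite{Meyer,Kamien}. Dobnikar and Podgornik \cite{DP} derived the
resulting force for infinitely long chains standing perpendicular to the
walls. In that homeotropic geometry twist decouples, the rest of the
problem reduces to a single fourth order oscillator \cite{Kleinert}, and
the contribution of this oscillator crosses over from $L^{-2}$ to
$L^{-4}$. Later work has treated scalar theories with higher derivatives
under a variety of boundary conditions \cite{Uchida,Dean}.

There is reason to expect a different answer when the chains are not
perpendicular to the walls. For strongly anisotropic critical systems
Burgsm\"uller, Diehl and Shpot \cite{Diehl} showed that the decay
exponent depends on the orientation of the film. For a Gaussian field
with one soft axis in three dimensions their exponents are $4$ if the
axis is normal to the walls and $3/2$ if it lies in their plane. A
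polymer nematic has one mode with such a spectrum. Away from the
homeotropic geometry, however, the walls mix it with a massless twist
mode and with a massive mode, and the problem is no longer a scalar one.
To our knowledge it has not been solved, nor has the case of finite
chains.

Here we solve the three field problem for all tilts and all chain
lengths, with the hamiltonian and the boundary conditions of \cite{DP}.
We show that the force is always attractive and that mode mixing can
only lower the free energy. The exponent $3/2$ turns out to hold for
infinite chains at every nonzero tilt, which makes the homeotropic slab
the exceptional case. Mode mixing leaves the leading amplitude unchanged
but produces a logarithmic correction, which we calculate exactly. The
main results are the free energy Eq.~\ref{exact}, its scaling form
Eq.~\ref{scaling} and the expansion Eq.~\ref{main}.

We place walls of area $S$ at $z=0$ and $z=L$ and take the average
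director to be $(\sin\theta,0,\cos\theta)$, with
$0\le\theta\le\pi/2$. We abbreviate $s=\sin\theta$. The labels
$\parallel$ and $\perp$ refer to the average director. With
$\varrho=\delta\rho/\rho_0$ the relative density fluctuation, the
mesoscopic hamiltonian is
\begin{align}
{\cal H}=\tfrac12\int d^3{\bf r}\,\Big[&K_1(\bnabla_\perp\cdot\delta{\bf n})^2
+K_2(\bnabla_\perp\times\delta{\bf n})^2+K_3(\partial_\parallel\delta{\bf n})^2
\nonumber\\
&+B\varrho^2+B\xi^2(\bnabla\varrho)^2
+G(\partial_\parallel\varrho+\bnabla_\perp\cdot\delta{\bf n})^2\Big].
\label{ham}
\end{align}
The $K_i$ are the Frank constants, $B$ is the compression modulus and
$\xi$ the density correlation length. All of them are positive. The
coupling $G$ is proportional to the chain length \cite{Meyer,Kamien},
and infinite chains are defined by the limit $G\to\infty$. Both $\varrho$
and $\delta{\bf n}$ vanish at the walls. We set $\lambda=\sqrt{K_3/B}$
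and use it as the unit of length in estimates. The letter $c$ and the
symbol $O$ stand for positive constants and bounds that may depend on
$\theta$, $K_i$, $B$ and $\xi$. They are uniform in $L$, in the wave
vector, and in $G$ as $G\to\infty$.

We begin with the bulk modes. Write the wave vector as
$({\bf Q},\omega)$ with ${\bf Q}=(q_x,q_y)\neq0$. In the frame of the
director its components are ${\bf q}=(q_\parallel,u,q_y)$, where
\begin{equation}
q_\parallel=q_x\sin\theta+\omega\cos\theta,\qquad
u=q_x\cos\theta-\omega\sin\theta,\qquad q_\perp^2=u^2+q_y^2 .
\end{equation}
For the field $\phi=(\varrho,\delta n_1,\delta n_2)$, written in the same
frame, Eq.~\ref{ham} has the real symmetric kernel
\begin{equation}
{\sf H}={\rm diag}(\tilde B,K_3q_\parallel^2,K_3q_\parallel^2)
+K_1{\bf a}{\bf a}^T+K_2{\bf b}{\bf b}^T+G\,{\bf q}{\bf q}^T ,
\end{equation}
with ${\bf a}=(0,u,q_y)$, ${\bf b}=(0,-q_y,u)$ and
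$\tilde B=B[1+\xi^2(q_\parallel^2+q_\perp^2)]$. Its determinant is
$GP_tP_c$, where
\begin{equation}
P_t=K_2q_\perp^2+K_3q_\parallel^2,\qquad
P_c=(\tilde B+K_1g)\,q_\perp^2+K_3\,g\,q_\parallel^2,\qquad
g=q_\parallel^2+\tilde B/G .
\label{poly}
\end{equation}
As polynomials in $\omega$ these have degrees two and four, also at
$G=\infty$, and no real zeros. We denote the zero of $P_t$ in the upper
half plane by $\omega_2$ and those of $P_c$ by $\omega_1$ and
$\omega_3$. The decay rates are $\kappa_j={\rm Im}\,\omega_j$, ordered
so that $\kappa_1\le\kappa_3$. Substitution shows that the corresponding
null vectors of ${\sf H}$ are
\begin{equation}
{\bf v}_2=(0,-q_y,u),\qquad
{\bf v}_{1,3}=(-q_\parallel q_\perp^2/g,\;u,\;q_y),
\label{vec}
\end{equation}
each evaluated at its own $\omega_j$.

We will need a lower bound on the decay rates. The leading coefficient
of $P_c$ stays bounded and bounded away from zero, so its zeros are
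$O(1+Q)$. For real $\omega$, $P_c$ equals this coefficient times
$|\omega-\omega_1|^2|\omega-\omega_3|^2$. At
$\omega={\rm Re}\,\omega_j$ it is therefore $O(\kappa_j^2(1+Q)^2)$. On
the other hand, for all real $\omega$,
$P_c\ge Bq_\perp^2+B\xi^2q_\perp^4+K_3q_\parallel^4\ge c\,(q_y^2+Q^4)$.
The rate $\kappa_2$ is of order $Q$, because $P_t$ is a positive
quadratic form. Hence
\begin{equation}
\kappa\equiv\min_j\kappa_j\ \ge\ c\,\frac{|q_y|+Q^2}{1+Q}.
\label{gap}
\end{equation}

The free energy is most easily obtained by the method of Li and Kardar
\cite{Li}. In units of $k_BT$ the bulk correlation matrix is
\begin{equation}
\sC(z)=\int\frac{d\omega}{2\pi}\,{\sf H}^{-1}e^{i\omega z},\qquad
\sC(-z)=\sC(z)^\dagger=\overline{\sC(z)} ,
\end{equation}
where the bar denotes complex conjugation of the entries. Setting
$\phi=0$ on two planes multiplies the bulk partition function by the
Gaussian probability density of this event. The two outer half spaces
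then decouple from the slab and contribute only volume and surface
terms. Let $\sM(z)=\sC(z)\sC(0)^{-1}$ for $z\ge0$. The joint covariance
of $\phi(0)$ and $\phi(L)$ has determinant
$[\det\sC(0)]^2\det[1-\sM(L)\overline{\sM(L)}]$. For $z>0$ the columns of
$\sC(z)$ span the three dimensional space of decaying solutions of the
Euler--Lagrange equations, and $\sM(z)$ propagates these solutions. Thus
$\sM(z)=e^{i\Omega z}$, where the matrix $\Omega$ has eigenvalues
$\omega_j$ and eigenvectors ${\bf v}_j$. With volume and surface terms
removed we obtain
\begin{equation}
\begin{gathered}
{\cal F}=\frac{k_BTS}{2}\int\frac{d^2{\bf Q}}{(2\pi)^2}\,\ln\Delta,
\qquad \Delta=\det\big(1-\sM\overline{\sM}\big),\\
\sM=\sM(L)={\sf V}\,{\rm diag}(e^{i\omega_jL})\,{\sf V}^{-1},\qquad
{\sf V}=({\bf v}_1,{\bf v}_2,{\bf v}_3).
\end{gathered}
\label{exact}
\end{equation}
Where the zeros or the vectors degenerate, $\sM$ is defined by
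continuity. These statements persist at $G=\infty$. Indeed
${\sf H}^{-1}$ decreases with $G$, so that $\sC(z)$ converges. The limit
of ${\sf H}^{-1}$ annihilates only ${\bf q}$, whose direction varies with
$\omega$, so that $\sC(0)$ remains positive definite.

Much can be deduced from Eq.~\ref{exact} without solving the quartic.
From now on, norms and adjoints refer to the scalar product
${\bf x}^\dagger\sC(0)^{-1}{\bf y}$. In it the adjoint of $\sM$ is
$\sM^*=\sC(-L)\sC(0)^{-1}=\overline{\sM}$. Positivity of the joint
covariance says that $1-\sM\sM^*\ge0$. Hence $\sM(z)$ is a contraction
for every $z\ge0$, and ${\sf D}=-i(\Omega-\Omega^*)\ge0$. Its singular
values are the canonical correlations between the two planes, familiar
from the theory of Gaussian information \cite{Gelfand}.

We claim that any $3\times3$ contraction $\sA$ with eigenvalues
$|a_j|<1$ satisfies
\begin{equation}
\prod_{i,j}(1-a_i\bar a_j)\ \le\ \det\big(1-\sA^3\sA^{*3}\big)\ \le\
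\prod_j\big(1-|a_j|^6\big).
\label{lemma}
\end{equation}
By continuity we may take the $a_j$ distinct and nonzero. Let
$\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $\sA^3$. We
use three standard facts \cite{Horn}. The logarithms of the moduli of
the eigenvalues of a matrix are majorized by the logarithms of its
singular values (Weyl). A sum of values of a concave function, here
$\ln(1-e^{2x})$, does not increase on passing to a majorizing sequence
(Karamata). The entrywise product $\circ$ of positive semidefinite
matrices is positive semidefinite (Schur). The first two facts give the
upper bound in Eq.~\ref{lemma}.

For the lower bound write $\sA=\sE\,{\rm diag}(a_j)\,\sE^{-1}$ in an
orthonormal basis and put
\begin{equation}
\sN=\sE^{-1}(1-\sA\sA^*)(\sE^{-1})^*\ge0,\qquad
(\sJ_m)_{ij}=\sum_{l=0}^{m-1}(a_i\bar a_j)^l .
\end{equation}
Telescoping gives
$\sE^{-1}(1-\sA^m\sA^{*m})(\sE^{-1})^*=\sN\circ\sJ_m$, also for
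$m=\infty$. The numbers $1-\sigma_j^2$ are therefore the eigenvalues of
$\sN\circ\sJ_3$ relative to $\sN\circ\sJ_\infty$. Let $1-\tau_j^2$, with
$\tau_1\ge\tau_2\ge\tau_3>0$, be those of $\sJ_3$ relative to
$\sJ_\infty$. Schur's theorem, applied to
$(1-\tau_1^2)\sJ_\infty\le\sJ_3\le(1-\tau_3^2)\sJ_\infty$, yields
$\sigma_1\le\tau_1$ and $\sigma_3\ge\tau_3$. (The first of these is an
extremal property of the type studied by Pt\'ak and Young \cite{Ptak}.)
Since $\sJ_\infty-\sJ_3={\rm diag}(a_j^3)\,\sJ_\infty\,{\rm diag}(\bar a_j^3)$,
we also have
$\tau_1\tau_2\tau_3=|a_1a_2a_3|^3=\sigma_1\sigma_2\sigma_3$. For three
numbers these relations mean that the $\ln\sigma_j$ are majorized by the
$\ln\tau_j$. It follows that
$\prod_j(1-\sigma_j^2)\ge\det\sJ_3/\det\sJ_\infty$. The numerator is a
squared Vandermonde determinant and the denominator is a Cauchy
determinant. Their ratio is the left side of Eq.~\ref{lemma}.

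Choosing $\sA=\sM(L/3)$ we find, for all $L$, $\theta$ and $G$,
\begin{equation}
9\ln\big(1-e^{-2\kappa L/3}\big)\ \le\ \ln\Delta\ \le\
\sum_{j}\ln\big(1-e^{-2\kappa_jL}\big).
\label{bounds}
\end{equation}
The right side is what three independent Dirichlet modes would give, so
mixing at the walls can only lower the free energy. The left side,
together with Eq.~\ref{gap}, shows that ${\cal F}$ is finite and allows
the limit $G\to\infty$ to be taken under the integral. Moreover
\begin{equation}
\partial_L\ln\Delta={\rm tr}\big[(1-\sM\sM^*)^{-1}\sM{\sf D}\sM^*\big]>0,
\end{equation}
because $\sM$ is invertible, ${\sf D}\ge0$ and
${\rm tr}\,{\sf D}=2\sum_j\kappa_j>0$. Thus ${\cal F}$ is negative and
strictly increasing, and the force is attractive at all separations. An
oblique slab has no mirror symmetry between its walls, so this does not
follow from the reflection theorems of \cite{Klich}.

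At large separations one mode decays much more slowly than the others,
and it is useful to split it off. Suppose that $\omega_1$ is a simple
eigenvalue of $\Omega$, with spectral projector $\Pi$. In an orthonormal
basis that starts with ${\bf v}_1$,
\begin{equation}
\Pi=\begin{pmatrix}1&{\bf h}\\0&0\end{pmatrix},\qquad
\sM=\begin{pmatrix}t&{\bf h}(t-\sM')\\0&\sM'\end{pmatrix},\qquad
t=e^{i\omega_1L},
\end{equation}
where ${\bf h}$ is a row vector and the corner of $\sM$ is fixed by
$\Pi\sM=\sM\Pi$. Taking a Schur complement gives
\begin{equation}
\frac{\Delta}{\det(1-\sM'\sM'^*)}
=1-|t|^2-{\bf h}(t-\sM')(1-\sM'^*\sM')^{-1}(t-\sM')^*{\bf h}^* .
\end{equation}
Let $R=\|\Pi\|^2=1+|{\bf h}|^2$. For $\|\sM'\|\le1/2$ we then have
\begin{equation}
\Delta=\big[1+O(\|\sM'\|^2)\big]
\Big\{1-|t|^2-(R-1)\big[|t|^2+O(\|\sM'\|)\big]\Big\}.
\label{slow}
\end{equation}
The block $\sM'$ is itself a contraction semigroup. Eq.~\ref{lemma},
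applied to $\sM'(L/3)\oplus0$, gives
$\|\sM'\|^2\le9e^{-2\kappa'L/3}$ with $\kappa'=\min(\kappa_2,\kappa_3)$.
The quantity $R$ is the round trip reflection coefficient of the slow
mode, and it obeys
\begin{equation}
R=\left|\frac{\det(\bar{\bf v}_1,{\bf v}_2,{\bf v}_3)}
{\det({\bf v}_1,{\bf v}_2,{\bf v}_3)}\right|^2,\qquad
1\le R\le\prod_{j=2,3}\left(1+\frac{4\kappa_1\kappa_j}{|\omega_1-\omega_j|^2}\right).
\label{refl}
\end{equation}
The equality follows from $R={\rm tr}\,\Pi\overline\Pi$ and Cramer's
rule. For the inequality let
$b_j(\omega)=(\omega-\omega_j)/(\omega-\bar\omega_j)$. The matrix
$b_j(\Omega)$ is a contraction, since
$\|(\Omega-\bar\omega_j){\bf x}\|^2-\|(\Omega-\omega_j){\bf x}\|^2
=2\kappa_j\langle{\bf x},{\sf D}{\bf x}\rangle\ge0$. By the
Cayley--Hamilton theorem
$b_2(\Omega)b_3(\Omega)=b_2(\omega_1)b_3(\omega_1)\Pi$, and taking norms
gives the stated bound.

We now fix $\theta>0$ and put $p=q_x/s$, so that
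$q_\parallel=p-u\cot\theta$ and ${\rm Im}\,u_j=-s\kappa_j$, where $u_j$
is the value of $u$ at $\omega_j$. Introduce
\begin{equation}
L^*=\frac{G\sin\theta}{2\sqrt{BK_3}},\qquad \eta=\frac{L}{L^*},\qquad
p=X\sqrt{\frac{s}{2\lambda L}},\qquad q_y=\frac{sY}{2L},\qquad
u=\frac{sU}{2L},
\end{equation}
and let $L\to\infty$ at fixed $\eta\ge0$. From Eq.~\ref{poly},
\begin{equation}
\frac{4L^2}{s^2B}\,P_c\ \longrightarrow\ U^2+Y^2+X^2(X^2+\eta)
\end{equation}
locally uniformly in $U$. Consequently
$2\kappa_1L\to\sqrt{Y^2+X^2(X^2+\eta)}$. For $X\ne0$ the twist rate
$\kappa_2$ is of order $L^{-1/2}$. At ${\bf Q}=0$ and $G=\infty$ we have
$P_c=\omega^2(\alpha\omega^2+Bs^2)$ with $\alpha>0$, so $\kappa_3$ tends
to a positive constant. It is here that $\theta\neq0$ is essential. It
follows that $\|\sM'\|\to0$ and, by Eq.~\ref{refl}, that $R\to1$.
Eq.~\ref{slow} then shows that $\Delta-(1-e^{-2\kappa_1L})\to0$.

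The limit may be taken under the integral. For $Q\le1$,
Eq.~\ref{gap} gives $\kappa L\ge c(|Y|+X^2)$, so that Eq.~\ref{bounds}
supplies an integrable majorant. The region $Q>1$ contributes an
exponentially small amount. We arrive at the scaling form
\begin{equation}
\begin{gathered}
{\cal F}=-k_BTS\,\frac{\sin^{5/2}\theta}{\lambda^{1/2}L^{3/2}}\,
\big[\Phi(L/L^*)+o(1)\big],\\
\Phi(\eta)=-\frac{1}{16\sqrt2\,\pi^2}\int_{\mathbb R^2}dX\,dY\,
\ln\Big(1-e^{-\sqrt{Y^2+X^2(X^2+\eta)}}\Big).
\end{gathered}
\label{scaling}
\end{equation}
The decreasing function $\Phi$ contains no material parameters. The
constants $K_1$, $K_2$ and $\xi$ have dropped out, and the chain length
enters only through $L^*$.

To see what range of separations is involved, consider a solution of
semiflexible chains such as DNA, with contour length ${\cal L}$,
persistence length ${\cal L}_P$ and $\rho_\perp$ chains per unit area. An
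ideal gas of chain ends gives $G\simeq k_BT\rho_\perp{\cal L}/2$
\cite{Meyer,Kamien}. If chain stiffness dominates the bend constant,
$K_3\simeq k_BT\rho_\perp{\cal L}_P$ \cite{Strey}. Hence
\begin{equation}
L^*\simeq\frac{{\cal L}}{4{\cal L}_P}\,\lambda\sin\theta .
\end{equation}
For ${\cal L}=16\,\mu$m and ${\cal L}_P=50$~nm, with the chains lying
along the walls, this is $L^*\simeq80\lambda$. The estimate ignores
hairpins, which lower $G$. The terms of $P_c$ dropped in the scaling
limit are small when $L$ is large compared with $\lambda$,
$\lambda K_1/K_3$ and $\xi^2/\lambda$, so a wide $L^{-3/2}$ window
requires chains that are many persistence lengths long.

Both ends of the crossover can be evaluated in closed form. For
$\eta\to\infty$ the substitution $X\to X/\sqrt\eta$ gives
$\Phi\simeq\zeta(3)/(8\pi\sqrt{2\eta})$, and Eq.~\ref{scaling} becomes
\begin{equation}
{\cal F}(L\gg L^*)\simeq-\frac{k_BTS\,\zeta(3)}{16\pi L^2}\,
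\sqrt{\frac{G}{K_3}}\,\sin^3\theta .
\label{finite}
\end{equation}
This is the law of a short molecule nematic, enhanced by a factor that
grows as the square root of the chain length. For $\eta=0$ we expand the
logarithm and use the fact that the region $Y^2+X^4\le r^2$ has area
$\sqrt2\,\Gamma(1/4)^2r^{3/2}/(3\sqrt\pi)$. The result is
\begin{equation}
\Phi(0)=\frac{\Gamma(1/4)^2\,\zeta(5/2)}{64\pi^2}\approx0.0279 .
\label{amp}
\end{equation}

For infinite chains we can go one order further and find the effect of
mode mixing. Put $G=\infty$ and define
\begin{equation}
\kappa_0=\frac1s\sqrt{q_y^2+\lambda^2p^4},\qquad
\nu=\frac{\kappa_0}{|q_x|}.
\end{equation}
Fix a small $\delta>0$ and let ${\cal R}$ be the region $\nu<\delta$,
$|q_x|>1/(\delta L)$. The complement of ${\cal R}$ contributes
$O(L^{-2})$, both to the integral of $\ln\Delta$ and to that of
$\ln(1-e^{-2\kappa_0L})$. To see this use Eqs.~\ref{gap} and
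\ref{bounds}. The part $Q>1$ is exponentially small, and for $Q\le1$ we
have $\kappa\ge c\kappa_0$. Where $\nu\ge\delta$ we have
$\kappa_0\ge cQ$, and the strip $|q_x|\le1/(\delta L)$ has width
$O(1/L)$ while $\kappa_0\ge|q_y|$.

Inside ${\cal R}$ we have $q_y=O(\kappa_0)$, $p^2=O(\kappa_0)$ and
$p=O(\nu)$. The slow zero of $P_c$, for which $u_1\to0$ as $Q\to0$,
satisfies
\begin{equation}
u_1^2+q_y^2=-\lambda^2(p-u_1\cot\theta)^4\,
\big[1+O(p^2+|u_1|^2)\big].
\end{equation}
This first gives $|u_1|^2\le q_y^2+O(p^4+|u_1|^4)$, so that
$u_1=O(\kappa_0)$. Inserting this on the right then gives
$u_1=-is\kappa_0[1+O(p)]$ and $\kappa_1=\kappa_0[1+O(p)]$. From $P_t=0$,
\begin{equation}
\frac1{u_2}=\left(\frac{\cot\theta}{p}
+\frac{i}{|p|}\sqrt{\frac{K_2}{K_3}}\right)\big[1+O(\nu^2)\big].
\end{equation}
The zero $\omega_3$ is simple at ${\bf Q}=0$ and so depends smoothly on
${\bf Q}$. Up to normalization the vectors of Eq.~\ref{vec} are thus
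\begin{equation}
\begin{gathered}
{\bf v}_1=\big(\lambda^2p^3[1+O(\nu)],\,u_1,\,q_y\big),\qquad
{\bf v}_2=(0,-q_y,u_2),\\
{\bf v}_3=\big(1,\,\cot\theta+O(p),\,O(q_y)\big).
\end{gathered}
\end{equation}
Using ${\bf v}_3$ to eliminate the first component of ${\bf v}_1$ and of
$\bar{\bf v}_1$ in Eq.~\ref{refl}, we obtain
\begin{equation}
R=\left|\frac{\bar u_1-\lambda^2p^3\cot\theta+q_y^2/u_2+O(\kappa_0\nu^2)}
{u_1-\lambda^2p^3\cot\theta+q_y^2/u_2+O(\kappa_0\nu^2)}\right|^2 .
\end{equation}
The real parts of the numerator and the denominator are
$O(\kappa_0\nu)$. Their imaginary parts are
$\pm s\kappa_1+\sqrt{K_2/K_3}\,q_y^2/|p|+O(\kappa_0\nu^2)$. Therefore
\begin{equation}
R-1=4\sqrt{\frac{K_2}{K_3}}\,\frac{q_y^2}{\kappa_0|q_x|}+O(\nu^2).
\end{equation}

In ${\cal R}$ we also have $\|\sM'\|\le3e^{-c|q_x|L}$, and the ratio
$(R-1)/(1-|t|^2)$ is $O(\nu+1/|q_x|L)=O(\delta)$. The logarithm of
Eq.~\ref{slow} can thus be expanded uniformly:
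\begin{align}
\ln\Delta={}&\ln\big(1-e^{-2\kappa_0L}\big)
-\sqrt{\frac{K_2}{K_3}}\,
\frac{4q_y^2}{\kappa_0|q_x|\,(e^{2\kappa_0L}-1)}\nonumber\\
&+O\Big(\big[\,|q_x|+(q_xL)^{-2}\big]e^{-c\kappa_0L}\Big).
\label{expand}
\end{align}
The part of the remainder proportional to $|q_x|$ comes from replacing
$\kappa_1$ by $\kappa_0$. The other part collects the terms in $\sM'$
and those of second order in $\nu=\kappa_0L/(|q_x|L)$. Each part
integrates over ${\cal R}$ to $O(L^{-2})$.

The first term of Eq.~\ref{expand}, integrated over the whole plane, is
exactly Eq.~\ref{scaling} with $\Phi(0)$. In the second term we may drop
the condition $\nu<\delta$, since the integrand is $O(e^{-cQL})$ on the
added region. With $\kappa_*=\lambda p^2/s$,
\begin{equation}
\int_{-\infty}^{\infty}\frac{q_y^2\,dq_y}{\kappa_0(e^{2\kappa_0L}-1)}
=2s^3\int_{\kappa_*}^\infty dk\,
\frac{\sqrt{k^2-\kappa_*^2}}{e^{2kL}-1}
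=\frac{\pi^2s^3}{12L^2}\big[1+O(\kappa_*L)\big].
\end{equation}
For $\kappa_*L\gg1$ this integral is exponentially small. The remaining
integral of $1/|q_x|$ thus runs from $|q_x|\sim1/L$ to
$|q_x|\sim(\lambda L)^{-1/2}$, over both signs of $q_x$, and gives
$\ln(L/\lambda)+O(1)$. Collecting terms, for infinite chains and any
fixed $0<\theta\le\pi/2$,
\begin{align}
\frac{{\cal F}}{k_BTS}={}&-\frac{\Gamma(1/4)^2\,\zeta(5/2)}{64\pi^2}
\left(\frac{B}{K_3}\right)^{1/4}\frac{\sin^{5/2}\theta}{L^{3/2}}
\nonumber\\
&-\frac{\sin^3\theta}{24}\sqrt{\frac{K_2}{K_3}}\;
\frac{\ln(L/\lambda)}{L^2}+O(L^{-2}).
\label{main}
\end{align}
The logarithm is due entirely to the coupling between compression and
twist at the walls. It would be missed by adding up independent modes.

The homeotropic slab provides a check on Eq.~\ref{exact}. For
$\theta=0$ and $G=\infty$ we may take ${\bf Q}=(Q,0)$. The twist mode
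decouples, with $\kappa_2=Q\sqrt{K_2/K_3}$, and
${\bf v}_{1,3}\propto(-Q,\omega_{1,3},0)$. With $t_j=e^{i\omega_jL}$,
\begin{equation}
\Delta=(1-|t_2|^2)\left[(1-|t_1|^2)(1-|t_3|^2)
-\frac{4\kappa_1\kappa_3\,|t_1-t_3|^2}{|\omega_1-\omega_3|^2}\right].
\end{equation}
The square bracket is the determinant of the fourth order oscillator
\cite{DP,Kleinert}. At small $Q$ we have
$\omega_{1,3}\simeq(\pm1+i)\sqrt{Q/2\lambda}$. We put
$x=L\sqrt{Q/2\lambda}$ and use Eq.~\ref{lemma} for this block to bound
the integrand, which gives
\begin{equation}
\frac{{\cal F}}{k_BTS}=-\frac{\zeta(3)K_3}{16\pi K_2L^2}
+\frac{2K_3}{\pi BL^4}\int_0^\infty\!dx\,x^3
\ln\big[4e^{-2x}(\sinh^2x-\sin^2x)\big]+o(L^{-4}).
\label{homeo}
\end{equation}
The powers are those found in \cite{DP}, but the coefficients differ
from the ones quoted in its preprint version. The twist term carries
$K_3/K_2$ rather than $K_2/K_1$. Dropping $\sin^2x$ shows that the
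coefficient of $-K_3/BL^4$ exceeds $3\zeta(5)/2\pi$, whereas the quoted
value is $\zeta(5)/8\pi$.

Chain connectivity thus shortens the range of the compression part of
the force only in the strictly homeotropic slab. At any other
orientation it lengthens the range. The expansion Eq.~\ref{main} is not
uniform as $\theta\to0$, and comparison with the twist term of
Eq.~\ref{homeo} suggests that a small tilt matters only for
$L\gtrsim\lambda(K_3/K_2)^2\theta^{-5}$. The effect is largest for chains
lying along the walls, which is also the one alignment that does not
require chains to end on them. There the leading term is about
$(k_BT/A)\sqrt{L/\lambda}$ times a van der Waals energy
$-AS/12\pi L^2$ with Hamaker constant $A$, and this ratio keeps growing
until $L\sim L^*$. All of these results rest, like those of \cite{DP},
on strong anchoring and harmonic elasticity. For infinite chains Toner
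\cite{Toner} has shown that anharmonic terms make $B$, $K_2$ and $K_3$
scale dependent at sufficiently long wavelengths. Eq.~\ref{main}
describes a real material only below that scale, and the force beyond it
remains to be calculated.

\end{document}
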